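\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm,mathrsfs}
\usepackage{hyperref}

\newcommand{\id}{\textnormal{id}}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\whG}{\wh{\GG}}
\newcommand{\vp}{\varphi}
\newcommand{\hvp}{\wh{\vp}}
\newcommand{\Lvp}{\Lambda_{\vp}}
\newcommand{\Lhvp}{\Lambda_{\hvp}}
\newcommand{\Nvp}{\mathfrak{N}_{\vp}}
\newcommand{\Nhvp}{\mathfrak{N}_{\hvp}}
\newcommand{\hl}{\wh{\lambda}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\oxx}{\mathbin{\bar{\otimes}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}[2]{\langle#1\,|\,#2\rangle}
\newcommand{\Linf}{\operatorname{L}^{\infty}(\GG)}
\newcommand{\Linfd}{\operatorname{L}^{\infty}(\whG)}
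\newcommand{\Lj}{\operatorname{L}^{1}(\GG)}
\newcommand{\Ljd}{\operatorname{L}^{1}(\whG)}
\newcommand{\LdG}{\operatorname{L}^{2}(\GG)}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\CB}{CB}
\newcommand{\Mcb}{\M^l_{cb}(\A(\GG))}
\newcommand{\Ql}{Q^l(\A(\GG))}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Parseval's identity and the approximation property]{Parseval's identity and the approximation property for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L67, Secondary 22D55, 43A30}
\keywords{Locally compact quantum groups, approximation property, completely bounded multipliers}

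\begin{abstract}
We give a short proof of the theorem of Daws--Krajczok--Voigt that the Haagerup--Kraus approximation property of an arbitrary locally compact quantum group is equivalent to the approximation property of Kraus--Ruan and Crann. The argument combines Parseval's identity with one formula for the Kac--Takesaki operator. It stays at the level of von Neumann algebras and needs no representation theorem for multipliers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Haagerup and Kraus \cite{HK} say that a locally compact group has the approximation property (AP) if the constant function $\I$ is a weak$^*$-limit of Fourier algebra elements inside the space of completely bounded multipliers. Every weakly amenable group has AP, whereas $\operatorname{SL}(3,\mathbb{R})$ does not, by work of Lafforgue and de la Salle \cite{LdlS}. In applications one often needs a stronger mode of convergence, namely that the multipliers tend to the identity of the group von Neumann algebra in the stable point-weak$^*$-topology. According to \cite[Theorem 1.9]{HK}, this can always be arranged.

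For quantum groups it was the stronger condition which first served as a definition, in the work of Kraus and Ruan on Kac algebras \cite{KR} and of Crann in general \cite{Crann}. Kraus and Ruan conjectured that the two conditions remain equivalent \cite[Remark 4.2]{KR}. Daws, Krajczok and Voigt confirmed this for all locally compact quantum groups \cite[Theorem 4.4]{DKV}, and used it to show, for instance, that AP is inherited by closed quantum subgroups. Further characterisations of AP have since been found by Crann, De Ro and Krajczok \cite{CDK}.

The purpose of this paper is to give a simpler proof of the theorem of Daws--Krajczok--Voigt, in full generality (Theorem \ref{thm:main}). The difficulty in the theorem is that the approximating net may be unbounded, so convergence does not pass from a weak$^*$-dense subalgebra to the whole of $\Linfd$. We get around this in two steps. By Parseval's identity, a multiplier acts on adjoints of square-integrable elements of $\Linfd$ through its ordinary action on $\LdG$, so on such elements convergence is automatic. These elements form a right ideal, which contains many slices of $\ww^*$, where $\ww$ is the Kac--Takesaki operator of $\whG$. Hence we have convergence on $\ww^*(x\otimes\I)$ for \emph{every} $x\in\Linfd$. In the second step we remove the factor $\ww^*$ again, which only replaces the given net by another net in the Fourier algebra.

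The argument in \cite{DKV}, which is the only earlier proof known to us, passes through nine auxiliary statements. These develop a theory of centralisers on $\mathrm{C}_0(\whG)$ and of convolution of multipliers, and they draw on the representation theorem of Junge--Neufang--Ruan \cite{JNR}, Runde's results on uniform continuity \cite{Runde}, Cohen--Hewitt factorisation, and the description of the operator space projective tensor product by infinite matrices. None of this is used below. We do keep the strategy of smoothing the net with a fixed normal state, which comes from \cite{HK} and \cite{DKV}, and our smoothing formula is a mirror image of the one in \cite{DKV}. The new point is that, after this change of side, the required continuity is an instance of Parseval's identity. For the easier implication we follow the norming argument of Haagerup--Kraus.

The paper has three further sections. Section \ref{sec:prelim} lists the facts about quantum groups which we need. In Section \ref{sec:mult} we prove Parseval's identity and use it to study weak$^*$-continuous functionals on the space of multipliers. Section \ref{sec:ap} contains the proof of the theorem, followed by some complements.

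Our notation follows \cite{DKV}. Inner products are linear in the second variable, $\oxx$ is the von Neumann algebra tensor product, $\chi$ is the flip, and $\CB^\sigma(\M)$ is the space of normal completely bounded (CB) maps on a von Neumann algebra $\M$. For $\omega\in\M_*$ and $u\in\M$ we put $\omega u=\omega(u\,\cdot)$ and $\ov{\omega}(u)=\ov{\omega(u^*)}$. A net $(T_i)_{i\in I}$ in $\CB^\sigma(\M)$ tends to $T$ in the \emph{stable point-weak$^*$-topology} when $(T_i\otimes\id)x\to(T\otimes\id)x$ weak$^*$ for all separable Hilbert spaces $\sH$ and all $x\in\M\oxx\B(\sH)$.

\section{Preliminaries}\label{sec:prelim}

Let $\GG$ be a locally compact quantum group in the sense of Kustermans and Vaes \cite{KV,KVVN}, with dual $\whG$. The left Haar integrals $\vp$ on $\Linf$ and $\hvp$ on $\Linfd$ have GNS maps $\Lvp\colon\Nvp\to\LdG$ and $\Lhvp\colon\Nhvp\to\LdG$, defined on the left ideals of square-integrable elements. In particular $\Nhvp^*=\{z^*\,|\,z\in\Nhvp\}$ is a right ideal of $\Linfd$. The preduals of $\Linf$ and $\Linfd$ are written $\Lj$ and $\Ljd$.

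We reserve the symbol $\ww$ for the Kac--Takesaki operator of the \emph{dual} quantum group. Thus $\ww=\chi(\ww^{\GG*})$ is a unitary in $\Linfd\oxx\Linf$, and the comultiplication $\wh\Delta$ of $\whG$ satisfies
\begin{equation}\label{eq:W}
(\wh\Delta\otimes\id)\ww=\ww_{13}\ww_{23}.
\end{equation}
The two Fourier transforms are the injective contractions
\[
\lambda\colon\Lj\ni g\mapsto(\id\otimes g)(\ww^*)\in\Linfd,\qquad
\hl\colon\Ljd\ni\nu\mapsto(\nu\otimes\id)\ww\in\Linf,
\]
and $\A(\GG)=\hl(\Ljd)$ is the \emph{Fourier algebra}.

We need two standard facts about $\hvp$. Let $\mathscr{J}$ be the space of those $g\in\Lj$ for which there is $C>0$ with $|g(y^*)|\le C\|\Lvp(y)\|$ for all $y\in\Nvp$.
\begin{itemize}
\item[(F1)] The space $\lambda(\mathscr{J})\subseteq\Nhvp$ is a $\sigma$-strong$^*$--norm core for $\Lhvp$, and
\[
\ip{\Lvp(y)}{\Lhvp(\lambda(g))}=g(y^*)\qquad(g\in\mathscr{J},\,y\in\Nvp).
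\]
\item[(F2)] The space $\{g\in\mathscr{J}\,|\,\lambda(g)\in\Nhvp^*\}$ is norm dense in $\Lj$, and $\{\nu\in\Ljd\,|\,\hl(\nu)\in\Nvp\}$ is norm dense in $\Ljd$.
\end{itemize}
Here (F1) is the definition of $\Lhvp$, see \cite[Section 1]{KVVN}, while (F2) follows from \cite[Proposition 2.6]{KVVN} applied to $\GG$ and, using biduality, to $\whG$.

\section{Completely bounded multipliers}\label{sec:mult}

\subsection{Definitions}

An element $a\in\Linf$ is a \emph{left CB multiplier} if there is a map $\Theta^l(a)\in\CB^\sigma(\Linfd)$, necessarily unique, with
\begin{equation}\label{eq:mult}
\hl(\nu\circ\Theta^l(a))=a\hl(\nu)\qquad(\nu\in\Ljd).
\end{equation}
These elements form the space $\Mcb$, normed by $\|a\|_{cb}=\|\Theta^l(a)\|_{cb}$. We have $\Theta^l(\I)=\id$, and \eqref{eq:W} shows that $\A(\GG)\subseteq\Mcb$ with
\begin{equation}\label{eq:fourier}
\Theta^l(\hl(\nu))=(\nu\otimes\id)\wh\Delta\qquad(\nu\in\Ljd).
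\end{equation}

Equation \eqref{eq:mult} says that $(\Theta^l(a)\otimes\id)\ww=(\I\otimes a)\ww$, so $\|a\|\le\|a\|_{cb}$. Each element of $\Lj$ therefore restricts to a bounded functional on $\Mcb$, and $\Ql$ denotes the norm closure of these restrictions in $\Mcb^*$. Evaluation gives an isometric isomorphism
\begin{equation}\label{eq:dual}
\Mcb\cong\Ql^*
\end{equation}
by \cite[Theorem 3.4]{HNR}, and this duality defines the weak$^*$-topology of $\Mcb$. For completeness, a proof of \eqref{eq:dual} is included in Section \ref{sec:complements}.

Given a von Neumann algebra $\N$, an element $x\in\Linfd\oxx\N$ and a functional $\omega\in(\Linfd\oxx\N)_*$, we set
\[
\Omega_{x,\omega}\colon\Mcb\ni a\mapsto\la(\Theta^l(a)\otimes\id)x,\omega\ra\in\CC .
\]
This functional depends linearly on $\omega$ and has norm at most $\|x\|\|\omega\|$. In general it is not weak$^*$-continuous.

\subsection{Parseval's identity}

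The next lemma is a standard part of Fourier theory on quantum groups, for which see \cite{Caspers}. It follows directly from the definition of $\Lhvp$.

\begin{lemma}\label{lem:parseval}
Let $z\in\Nhvp$, and let $\nu\in\Ljd$ satisfy $\hl(\nu)\in\Nvp$. Then $\nu(z^*)=\ip{\Lhvp(z)}{\Lvp(\hl(\nu))}$.
\end{lemma}

\begin{proof}
By the core property in (F1) we may assume that $z=\lambda(g)$ with $g\in\mathscr{J}$. In this case
\[
\nu(z^*)=(\nu\otimes\ov{g})\ww=\ov{g(\hl(\nu)^*)}=\ip{\Lhvp(z)}{\Lvp(\hl(\nu))}.\qedhere
\]
\end{proof}

Take $z,\nu$ as in the lemma and $a\in\Mcb$. Since $\Nvp$ is a left ideal, \eqref{eq:mult} shows that the lemma also applies to $\nu\circ\Theta^l(a)$, which gives
\begin{equation}\label{eq:vector}
\la\Theta^l(a)(z^*),\nu\ra=\ip{\Lhvp(z)}{a\,\Lvp(\hl(\nu))}.
\end{equation}
As a function of $a$, the right-hand side is just a vector functional on $\Linf$.

\begin{proposition}\label{prop:cont}
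Let $\N$ be a von Neumann algebra and $x\in\Linfd\oxx\N$. Suppose that $(\id\otimes\mu)x\in\Nhvp^*$ for all $\mu$ in a linearly dense subset of $\N_*$. Then $\Omega_{x,\omega}\in\Ql$ for every $\omega\in(\Linfd\oxx\N)_*$.
\end{proposition}

\begin{proof}
By the hypothesis and (F2), the functionals $\omega=\nu\otimes\mu$ with $\hl(\nu)\in\Nvp$ and $(\id\otimes\mu)x\in\Nhvp^*$ are linearly dense in $(\Linfd\oxx\N)_*$. For each of them, $\Omega_{x,\omega}$ is the restriction of a vector functional by \eqref{eq:vector}. The claim follows because $\Ql$ is a norm closed subspace.
\end{proof}

\subsection{Predual}

Conversely, all weak$^*$-continuous functionals are of the form $\Omega_{x,\omega}$. This is due to Haagerup--Kraus for groups \cite[Proposition 1.5, Lemma 1.6]{HK} and to Kraus--Ruan for Kac algebras \cite[Theorem 3.3]{KR}. Crann observed in \cite[Section 2]{Crann} that their method applies in general, and it is their method that we use.

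\begin{proposition}\label{prop:predual}
For every $q\in\Ql$ there are a separable Hilbert space $\sH$, $x\in\Linfd\oxx\B(\sH)$ and $\omega\in(\Linfd\oxx\B(\sH))_*$ such that $q=\Omega_{x,\omega}$.
\end{proposition}

\begin{proof}
Let $E$ be the set of all $\Omega_{x,\omega}$ where, for some $n\in\NN$, both $x\in\M_n(\Nhvp^*)$ and $\omega\in\M_n(\Linfd)_*$ have norm at most one. By Proposition \ref{prop:cont}, $E$ lies in the unit ball of $\Ql$. Kaplansky's density theorem, applied to matrices over the weak$^*$-dense $*$-subalgebra $\Nhvp\cap\Nhvp^*$, and normality of $\Theta^l(a)$ give
\[
\|a\|_{cb}=\sup_{\Omega\in E}|\Omega(a)|\qquad(a\in\Mcb).
\]
In view of \eqref{eq:dual}, the summation map $\ell^1(E)\to\Ql$ thus has an isometric adjoint, and so it is surjective \cite[Theorem 4.13]{Rudin}. Write $q=\sum_{k=1}^\infty c_k\Omega_{x_k,\omega_k}$ with $\sum_k|c_k|<\infty$ and with $x_k,\omega_k$ as above, of size $n_k$. Now take $\sH=\bigoplus_k\CC^{n_k}$, $x=\bigoplus_kx_k$ and $\omega=\sum_kc_k\omega_k$, where $\omega_k$ is evaluated on the $k$-th diagonal block.
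\end{proof}

\section{The approximation property}\label{sec:ap}

\begin{definition}[{\cite[Definition 4.1]{DKV}}]
A locally compact quantum group $\GG$ has the \emph{approximation property (AP)} if $\I$ lies in the weak$^*$-closure of $\A(\GG)$ in $\Mcb$.
\end{definition}

\subsection{Equivalence of the two definitions}

The following is \cite[Theorem 4.4]{DKV}. Its second condition is the definition of AP adopted in \cite{KR} and \cite{Crann}.

\begin{theorem}\label{thm:main}
For any locally compact quantum group $\GG$, the following are equivalent:
\begin{enumerate}
\item $\GG$ has AP,
\item $\A(\GG)$ contains a net $(b_i)_{i\in I}$ with $\Theta^l(b_i)\xrightarrow[i\in I]{}\id$ in the stable point-weak$^*$-topology of $\CB^\sigma(\Linfd)$.
\end{enumerate}
\end{theorem}

One more ingredient is needed, namely the formula which trades an arbitrary element $x$ for $\ww^*x$.

\begin{lemma}\label{lem:smoothing}
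Let $\sH$ be a Hilbert space, $x\in\Linfd\oxx\B(\sH)$, $\omega\in(\Linfd\oxx\B(\sH))_*$ and $f\in\Lj$. Define an element of $\Linfd\oxx\B(\sH)\oxx\Linf$ and a normal functional on this algebra by
\[
y=\ww_{13}^*\,x_{12},\qquad\rho=(\omega\otimes f)(\ww_{13}\,\cdot\,).
\]
Then $\Omega_{y,\rho}(\hl(\nu))=\Omega_{x,\omega}\bigl(\hl(\nu\lambda(f))\bigr)$ for all $\nu\in\Ljd$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:W} gives
\[
\ww_{24}\,(\wh\Delta\otimes\id\otimes\id)(y)=\ww_{14}^*\,\bigl((\wh\Delta\otimes\id)x\bigr)_{123}.
\]
Apply $\nu\otimes\omega\otimes f$, with $\omega$ acting on the two middle legs, and use \eqref{eq:fourier}. The left-hand side becomes $\Omega_{y,\rho}(\hl(\nu))$. Since $(\id\otimes f)(\ww^*)=\lambda(f)$, the right-hand side becomes
\[
\la(\wh\Delta\otimes\id)x,\nu\lambda(f)\otimes\omega\ra=\Omega_{x,\omega}\bigl(\hl(\nu\lambda(f))\bigr).\qedhere
\]
\end{proof}

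\begin{proof}[Proof of Theorem \ref{thm:main}]
$(2)\Rightarrow(1)$ Condition (2) says that $\Omega_{x,\omega}(b_i)\to\Omega_{x,\omega}(\I)$ for all separable $\sH$ and all $x,\omega$. Hence $b_i\to\I$ weak$^*$ by Proposition \ref{prop:predual}.

$(1)\Rightarrow(2)$ Let $(\nu_i)_{i\in I}$ be a net in $\Ljd$ such that $a_i=\hl(\nu_i)$ tends to $\I$ weak$^*$. Fix a state $f\in\Lj$ and put
\[
b_i=\hl(\nu_i\lambda(f))\in\A(\GG)\qquad(i\in I).
\]
Given $\sH$, $x$ and $\omega$, form $y$ and $\rho$ as in Lemma \ref{lem:smoothing}. For $\mu\in\B(\sH)_*$ and $g\in\Lj$ we have
\[
(\id\otimes\mu\otimes g)y=\lambda(g)\,(\id\otimes\mu)(x),
\]
which belongs to the right ideal $\Nhvp^*$ whenever $\lambda(g)$ does. By (F2) such $g$ are dense, so Proposition \ref{prop:cont}, with $\N=\B(\sH)\oxx\Linf$, shows that $\Omega_{y,\rho}\in\Ql$. Consequently, by Lemma \ref{lem:smoothing},
\[
\la(\Theta^l(b_i)\otimes\id)x,\omega\ra=\Omega_{y,\rho}(a_i)\xrightarrow[i\in I]{}\Omega_{y,\rho}(\I)=\la x\otimes\I,\omega\otimes f\ra=\la x,\omega\ra .\qedhere
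\]
\end{proof}

\subsection{Complements}\label{sec:complements}

We close with two remarks on the construction and a comment on the duality \eqref{eq:dual}.

\begin{remark}
The net $(b_i)_{i\in I}$ constructed above works for all Hilbert spaces $\sH$, separable or not. It also inherits any bounds satisfied by $(a_i)_{i\in I}$. Indeed, $\|\nu_i\lambda(f)\|\le\|\nu_i\|$, and Lemma \ref{lem:smoothing} gives $\|b_i\|_{cb}\le\|a_i\|_{cb}$ because $\|y\|=\|x\|$ and $\|\rho\|=\|\omega\|$. For a locally compact group $G$ one finds $b_i(s)=\int_Ga_i(st^{-1})f(t)\,\mathrm{d}t$.
\end{remark}

\begin{remark}
In \cite[Proposition 4.5]{DKV} the net is smoothed by the convolution $a\mapsto(f\otimes\id)\Delta_{\GG}(a)$, which leads to $(x\otimes\I)\ww$ in place of $\ww^*(x\otimes\I)$. The relevant ideal for slices of that operator is the left ideal $\Nhvp$. There $\Theta^l(a)$ is implemented by $S^{-1}(a)$, where $S$ is the in general unbounded antipode. This relative of \eqref{eq:vector} is \cite[Proposition 4.12]{DKV}, which is not used in their proof of Theorem \ref{thm:main}. By placing $\ww^*$ on the left we land in $\Nhvp^*$, where $a$ itself appears. Note also that we only ever smooth elements of $\A(\GG)$, so there is no need to show that smoothing preserves $\Mcb$.
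\end{remark}

The duality \eqref{eq:dual} of Hu--Neufang--Ruan is presupposed in the definition of AP, and it entered our argument only through Proposition \ref{prop:predual}. It too can be deduced from \eqref{eq:vector}, so that Theorem \ref{thm:main} depends on no facts about quantum groups beyond those in Section \ref{sec:prelim}.

\begin{proof}[Proof of \eqref{eq:dual}]
We first check that the closed unit ball $K$ of $\Mcb$ is weak$^*$-closed in $\Linf$. Let $(a_i)_{i\in I}$ be a net in $K$ with weak$^*$-limit $a\in\Linf$. After passing to a subnet, $\Theta^l(a_i)$ converges point-weak$^*$ to a complete contraction $T$ on $\Linfd$. Decompose $T=T_n+T_s$ into its normal and singular parts, so that $T_n$ is a normal complete contraction. For $z,\nu$ as in Lemma \ref{lem:parseval}, equation \eqref{eq:vector} yields
\[
\la T(z^*x),\nu\ra=\ip{\Lhvp(z)}{xa\,\Lvp(\hl(\nu))}\qquad(x\in\Linfd).
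\]
By (F2) the map $T(z^*\,\cdot)$ is therefore normal, and its singular part $T_s(z^*\,\cdot)$ vanishes. In particular $T_n(z^*)=T(z^*)$. Taking $z=\lambda(g)$ with $g\in\mathscr{J}$, we get for every $\nu\in\Ljd$
\[
\la\hl(\nu\circ T_n),\ov{g}\ra=\la T(\lambda(g)^*),\nu\ra=\lim_{i\in I}\la a_i\hl(\nu),\ov{g}\ra=\la a\hl(\nu),\ov{g}\ra .
\]
Since $\mathscr{J}$ is dense in $\Lj$, it follows that $a\in K$ with $\Theta^l(a)=T_n$.

Thus $K$ is weak$^*$-compact in $\Linf$. As the image of $\Lj$ is dense in $\Ql$, the injective evaluation map sends $K$ onto a weak$^*$-compact, absolutely convex subset of the unit ball of $\Ql^*$. This subset is norming by the definition of the norm on $\Ql$, so it is the whole unit ball by the Hahn--Banach theorem.
\end{proof}

\end{document}
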